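\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Ebar}{\overline{\mathbb{E}}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Pk}{\mathsf{P}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\Cov}{\mathsf{Cov}}
\newcommand{\Exc}{\mathsf{Exc}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\lhat}{\widehat{\lambda}}

\title{Variance bounds and long-horizon stability for particle Gibbs with backward sampling on non-compact state spaces}
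\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\vspace{-1.5cm}

\begin{abstract}
Particle Gibbs with backward sampling is a standard method for smoothing in hidden Markov models, largely because a small, fixed number of particles appears to suffice whatever the number of observations, $T$. Existing proofs of this need a strong mixing condition, which fails for linear Gaussian, stochastic volatility and most other models on non-compact state spaces. For these, the known guarantees require the number of particles to grow at least linearly with $T$. We replace strong mixing by a drift condition on the hidden chain and bound the asymptotic variance of ergodic averages for any fixed number of particles, even though the spectral gap can vanish as $T\to\infty$. For stationary ergodic data with a logarithmic moment, whether or not they come from the model, the bound for a function of a few states is uniform in $T$. When the data come from the model and a moment condition holds, the bound for a sum over all times is $T^{1+o(1)}$. An example shows that this cannot be improved to $O(T)$ in general. We obtain $O(T)$ for Lipschitz functions in a class of log-concave models that includes stochastic volatility.
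\end{abstract}

\section{Introduction}

Bayesian inference for a hidden Markov model with $T$ observations requires expectations under the smoothing distribution, the joint posterior of the $T$ hidden states. The particle Gibbs sampler \citep{ADH2010} updates the whole path by running a particle filter with $N$ particles, one of which is tied to the current path. \citet{Whi2010} proposed choosing the new path by backward sampling, and for the models considered here the ancestor sampling of \citet{LJS2014} gives the same kernel. We call it particle Gibbs with backward sampling (PGBS); it is also known as the conditional backward sampling particle filter.

An iteration costs $O(NT)$, and the appeal of PGBS is that in practice $N$ need not grow with $T$. This was proved by \citet{LSV2020}, and sharpened by \citet{KLSV2023}, under \emph{strong mixing}: the transition density and the likelihood must be bounded above and away from zero over the whole state space. That excludes every model whose hidden chain is a Gaussian autoregression. For such models the best guarantee that we know of is due to \citet{LDM2015}; it needs $N$ to grow at least linearly with $T$, so that the cost is at least quadratic. To our knowledge, whether PGBS with fixed $N$ is stable without strong mixing has remained open.

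One obstacle is that the conclusions available under strong mixing are false without it. The spectral gap is governed by the most extreme observation, and in the simplest Gaussian model it decays as a power of $T$. Pseudo-marginal algorithms with unbounded noise also lack a spectral gap, and \citet{She2024} showed how to bound their asymptotic variances nonetheless. Starting from the variational representation of the asymptotic variance, he uses the unbiasedness of a freshly proposed weight, and the symmetry between current and proposed values, to write the inner product as an integral over the same variables as the Dirichlet form. He then completes the square inside the integral. The resulting bound involves an \emph{average} over the weights where a spectral gap would involve their supremum. We carry this idea over to PGBS, with the free particles in the role of the fresh weight.

The article makes three contributions.
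\begin{enumerate}
\item We bound the asymptotic variance of PGBS by a sum of second moments of local importance weights (Theorem \ref{thm.flow}).
\item We prove that PGBS with fixed $N$ is stable on non-compact state spaces. Theorem \ref{thm.main} needs only drift and local positivity for the hidden chain, and holds for every bounded positive likelihood and every data sequence. It shows that the damage done by an awkward observation is local in time.
\item For data generated by the model, we find how the asymptotic variance of a sum over all times grows. It exceeds the posterior variance by at most $T^{1+o(1)}$ (Theorem \ref{thm.model}). The excess can be as large as a multiple of $T\log T$ (Section \ref{sec.StP}), and it is $O(T)$ for Lipschitz functions in a class of log-concave models (Theorem \ref{thm.logconcave}).
\end{enumerate}

\section{Background}

\subsection{The model and the kernel}
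\label{sec.kernel}
Let $\cX$ be a standard Borel space with a $\sigma$-finite measure $\md x$. The hidden chain has initial density $m_1(z)$ and transition densities $m_t(x,z)$, and the observation $Y_t$ has density $g(X_t,\cdot)$. For data $y_{1:T}$ write $G_t(x):=g(x,y_t)$. Throughout, $m_t>0$, $G_t>0$ and $\Gbar_t:=\sup_xG_t(x)<\infty$. The target on $\cX^T$ is
\[
\pi(x)\propto\prod_{t=1}^Tm_t(x_{t-1},x_t)G_t(x_t).
\]
We read $m_1(x_0,z)$ as $m_1(z)$ and $m_{T+1}(z,x_{T+1})$ as $1$, and any condition on $x_0$ or $x_{T+1}$ as satisfied. The letters $I$ and $J$ denote non-empty intervals $a{:}b\subseteq1{:}T$, and $\Gbar_J:=\prod_{t\in J}\Gbar_t$. For $z\in\cX^J$, the path $x$ with $x_J$ replaced by $z$ is $x^{J,z}$, and $\pi_J(z|x)$ is the conditional density under $\pi$ of the coordinates in $J$ given the others, $x_{-J}$.

From the current path $X$, the PGBS kernel $\Pk$ with $N\ge2$ particles makes two passes.
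\begin{itemize}
\item For $t=1,\dots,T$, draw $B_t$ uniformly from $1{:}N$, set $\xi_t^{B_t}=X_t$, and draw the other $N-1$ particles $\xi_t^i$ independently from $\Phi_t$, where
\[
\Phi_1:=m_1,\qquad\Phi_{t+1}(z):=\sum_{i=1}^NW_t^i\,m_{t+1}(\xi_t^i,z),\qquad W_t^i:=\frac{G_t(\xi_t^i)}{\sum_{l=1}^NG_t(\xi_t^l)}.
\]
\item Choose $k_T=i$ with probability $W_T^i$. For $t=T-1,\dots,1$, choose $k_t=i$ with probability proportional to $W_t^i\,m_{t+1}(\xi_t^i,\xi_{t+1}^{k_{t+1}})$. The new path is $\xi^k:=(\xi_1^{k_1},\dots,\xi_T^{k_T})$.
\end{itemize}
We write $\Pb$ and $\E$ for probability and expectation when $X\sim\pi$ and the data are fixed, and $\Ebar$ for an expectation that also averages over the data.

The joint density of $(B,\xi)$ at $B=k$ is $N^{-T}\pi(\xi^k)\prod_t\prod_{i\ne k_t}\Phi_t(\xi_t^i)$, so
\begin{equation}
\label{eqn.BgivenXi}
\Pb(B=k|\xi)\propto\frac{\pi(\xi^k)}{\prod_{t=1}^T\Phi_t(\xi_t^{k_t})}
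\propto W_T^{k_T}\prod_{t=1}^{T-1}\frac{W_t^{k_t}\,m_{t+1}(\xi_t^{k_t},\xi_{t+1}^{k_{t+1}})}{\Phi_{t+1}(\xi_{t+1}^{k_{t+1}})}.
\end{equation}
The last expression is the probability that the backward pass selects $k$. We recover the known fact that PGBS is a Gibbs sampler on $(X,\xi)$, so that $\Pk$ is reversible and positive \citep[see][]{ChoSin2015,DKP2016}. In particular,
\begin{equation}
\label{eqn.lastIndex}
\Pb(B_T=i|\xi)=W_T^i.
\end{equation}

\subsection{Asymptotic variance}
For $h\in L^2(\pi)$ and a stationary PGBS chain $X^{(1)},X^{(2)},\dots$, the asymptotic variance is
\[
\Var_\Pk(h):=\lim_{n\to\infty}n\,\Var\left[\frac1n\sum_{i=1}^nh(X^{(i)})\right].
\]
Our results concern its \emph{excess} over that of independent sampling,
\[
\Exc(h):=\Var_\Pk(h)-\Var_\pi[h].
\]
By positivity the autocovariances are non-negative and decreasing, so the one at lag $k\ge1$ is at most $\Exc(h)/(2k)$.

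Let $\cE(f):=\langle f,f-\Pk f\rangle_{L^2(\pi)}$ be the Dirichlet form. The spectral gap is the infimum of $\cE(f)/\Var_\pi[f]$, and reversibility gives the variational representation \citep[see][]{ALV2018,She2024}
\begin{equation}
\label{eqn.varRep}
\Var_\Pk(h)+\Var_\pi[h]=\sup_{f\in L^2(\pi)}\left\{4\,\Cov_\pi[h,f]-2\cE(f)\right\}.
\end{equation}

\subsection{Literature and assumptions}
\label{sec.lit}
Uniform ergodicity of particle Gibbs for fixed $T$ was established by \citet{ChoSin2015}, \citet{LDM2015} and \citet{ALV2018}. The last two show that under strong mixing the rate is uniform in $T$ if $N\propto T$. Results for fixed $N$, all under strong mixing conditions, were obtained by \citet{SLM2017} for a blocked sampler and by \citet{LSV2020} and \citet{KLSV2023} for PGBS. \citet{LSV2020} note how difficult it is to work with weaker conditions.

For the ordinary particle filter, strong mixing was relaxed by \citet{Whi2013}, who used a multiplicative drift condition, and by \citet{DMO2014}, who used local Doeblin sets and stationary ergodic data. Our assumption is modelled on theirs.

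\begin{assumption}
\label{ass.drift}
There are a function $V:\cX\to[0,\infty)$ and constants $\beta\in(0,1]$ and $\kappa\ge1$ such that, for all $t\ge1$ and all $x$ and $z$,
\[
m_t(x,z)\le\kappa\qquad\mbox{and}\qquad\int m_t(x,z)e^{V(z)}\md z\le\kappa\,e^{(1-\beta)V(x)},
\]
where $V(x_0):=0$ when $t=1$. Moreover, for each $M<\infty$, $m_t(x,z)$ is bounded away from zero over all $t\ge1$ and all $x$ and $z$ in $\{V\le M\}$.
\end{assumption}

The assumption does not involve the observations. Section \ref{sec.illus} verifies it for stable nonlinear autoregressions. It has two immediate consequences. For $I=a{:}b$, bounding $\beta V(z_b)$ by $V(z_b)$ and integrating out $z_b,\dots,z_a$ in turn gives
\begin{equation}
\label{eqn.driftProduct}
\int\prod_{t\in I}m_t(z_{t-1},z_t)e^{\beta V(z_t)}\,\md z_I\le\kappa^{|I|}e^{V(z_{a-1})}.
\end{equation}
Also, by Jensen's inequality and induction, the prior mean of $e^{V(X_t)}$ is at most $\kappa^{1/\beta}$.

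To describe the functions of interest, fix $U:\cX\to[1,\infty)$ such that $U^ve^{-V}$ is bounded for every $v>0$; any power of $1+V$ will do. For two paths define
\[
\cU_r(x,x'):=\max_{t\in1:T,~|t-r|\le1}\{U(x_t)\vee U(x_t')\}.
\]
We say that $h:\cX^T\to\mathbb R$ has \emph{sensitivities} $c_1,\dots,c_T$ if
\begin{equation}
\label{eqn.sens}
|h(x)-h(x')|\le c_r\,\cU_r(x,x')\quad\mbox{whenever $x$ and $x'$ differ only at time $r$.}
\end{equation}
Such an $h$ is in $L^2(\pi)$, because $\pi$ is at most a multiple of the prior. A function of a few states has only a few non-zero $c_r$. An additive functional $\sum_th_t(x_t,x_{t+1})$ with $|h_t(x,z)|\le U(x)\vee U(z)$ has $c_r=4$; sufficient statistics and score functions typically take this form.

\subsection{Examples}
Two examples show what cannot be hoped for. In both, the hidden states are independent with a common distribution $m$, and the data come from the model. Then $\pi$ is a product and $\Pk$ updates the coordinates independently. A coordinate can enter a set $A$ only if a free particle lands there, so for $f(x)=1_A(x_t)$,
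\begin{equation}
\label{eqn.enter}
\cE(f)\le(N-1)\,m(A)\,\Pb(X_t\notin A).
\end{equation}

\subsubsection{A vanishing spectral gap}
\label{sec.gap}
Let $X_t\sim\mathsf N(0,1)$ and $Y_t|X_t\sim\mathsf N(X_t,1)$. If $y_t>0$ then $A=(y_t/2,\infty)$ has posterior probability $1/2$ and $m(A)\le\frac12\exp(-y_t^2/8)$. By \eqref{eqn.enter} the spectral gap is at most $(N-1)\exp(-y_t^2/8)$. Since $\max_{t\le T}Y_t\sim2\sqrt{\log T}$ almost surely, the gap is at most $NT^{-1/2+o(1)}$.

\subsubsection{A St Petersburg model}
\label{sec.StP}
Let $m(x)=2^{-|x|-1}$ on $\mathbb Z\setminus\{0\}$. With probability $1/2$ let $Y_t=|X_t|$, and otherwise let $Y_t$ be an independent copy of $|X_t|$. The posterior of $X_t$ is symmetric and gives mass at least $1/2$ to $\{-y_t,y_t\}$.

Take $h(x)=\sum_t\mathrm{sign}(x_t)$, so that $\Var_\pi[h]=T$, and $f_t(x)=\mathrm{sign}(x_t)1(|x_t|=y_t)$. Then $\Cov_\pi[h,f_t]\ge1/2$ and, by \eqref{eqn.enter}, $\cE(f_t)\le2(N-1)2^{-y_t}$. By independence, $\cE(\sum_tu_tf_t)=\sum_tu_t^2\cE(f_t)$. Choosing $u_t=2^{y_t}/\{4(N-1)\}$ in \eqref{eqn.varRep} gives
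\begin{equation}
\label{eqn.StP}
\Exc(h)\ge\frac1{4(N-1)}\sum_{t=1}^T2^{Y_t}-2T.
\end{equation}
The $2^{Y_t}$ are the winnings in independent St Petersburg games, so $\sum_t2^{Y_t}/(T\log_2T)\to1$ in probability \citep[Section X.4]{Fel1968}. For fixed $N$, therefore, $\Exc(h)$ grows at least as fast as $T\log T$.

\section{Bounds on the asymptotic variance}

This section gives a general bound and then its consequences for arbitrary data, for data generated by the model and for log-concave models. The general bound is proved in Section \ref{sec.proveFlow} and the other theorems in the appendices.

\subsection{The main bounds}
A \emph{flow} for $h$ is a family of functions $j_J:\cX^T\times\cX^J\to\mathbb R$, one for each interval $J$, such that $\pi(x)j_J(x,z)$ is integrable and
\begin{align}
\label{eqn.anti}
\pi(x)\,j_J(x,z)&=-\pi(x^{J,z})\,j_J(x^{J,z},x_J),\\
\label{eqn.div}
\sum_J\int j_J(x,z)\,\md z&=h(x)-\E[h(X)].
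\end{align}
This is the usual notion from electrical networks \citep{DoySne1984}, for the graph that joins two paths when they agree outside an interval. It does not involve the particles. They enter through the random function
\[
q_J(z):=\Phi_a(z_a)\prod_{t=a}^{b-1}\frac{G_t(z_t)}{\Gbar_t}\,m_{t+1}(z_t,z_{t+1}),\qquad J=a{:}b,
\]
which acts as an unnormalised proposal density for a new stretch of path.

\begin{theorem}
\label{thm.flow}
For every $T\ge1$, $N\ge2$ and $h\in L^2(\pi)$, and every flow for $h$,
\[
\Exc(h)\le\frac4{N-1}\sum_J4^{|J|}R_J,\qquad\mbox{where}\quad R_J:=\E\int\frac{j_J(X,z)^2}{q_J(z)}\,\md z.
\]
\end{theorem}

From Theorem \ref{thm.flow} we derive bounds of the form
\begin{equation}
\label{eqn.form}
\Exc(h)\le\frac1{N^{1-\eta}}\sum_{r=1}^Tc_r^2\,\cR_r\quad\mbox{for all $N\ge2$ and all $h$ with sensitivities $c_{1:T}$,}
\end{equation}
in which $\cR_r$ depends on the data but not on $N$ or $h$. Fix a set $K_0=\{V\le M_0\}$ of positive measure, and measure how awkward the $t$th observation is by
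\[
Z_t:=\log^+\frac{\Gbar_t}{\int_{K_0}G_t(x)\,\md x}.
\]
Let $\ell(r,I)$ be the number of points in the smallest interval that contains both $r$ and $I$.

\begin{theorem}
\label{thm.main}
Suppose that Assumption \ref{ass.drift} holds, and let $\eta\in(0,1)$ and $\zeta\ge0$. There are constants $C<\infty$ and $\delta>0$, which do not depend on $T$ or on $G_1,\dots,G_T$, such that \eqref{eqn.form} holds with
\begin{equation}
\label{eqn.defD}
\cR_r=Ce^{3D_r},\qquad D_r:=\max_I\left\{\sum_{t\in I}(Z_t-\zeta)-\delta\,\ell(r,I)\right\}^+.
\end{equation}
\end{theorem}

If the $Z_t$ are bounded we may take $\zeta=\sup_tZ_t$, and then $\cR_r=C$. If a single $Z_t$ exceeds $\zeta$, it raises $\cR_r$ only for $|r-t|\le Z_t/\delta$. For unbounded random data, the ergodic theorem controls $D_r$.

\begin{corollary}
\label{cor.ergodic}
Suppose that Assumption \ref{ass.drift} holds and that $(Y_t)_{t\in\mathbb Z}$ is any stationary ergodic sequence with $\Ebar[Z_1]<\infty$. For each $\eta\in(0,1)$ there is a stationary sequence $(\cR_r)$ of almost surely finite random variables such that \eqref{eqn.form} holds simultaneously for all $T$.
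\end{corollary}

Thus, for a function of $x_r$, the excess is almost surely bounded uniformly in $T$, by a random variable whose distribution does not depend on $r$. The model may be misspecified and the posterior may be multimodal. The power of $N$ is within $\eta$ of the best possible: with independent states and constant likelihoods, a function of one state has $\Exc(h)=2\Var_\pi[h]/(N-1)$.

The flow behind Theorem \ref{thm.main} is built from two independent draws from $\pi$. We cut the time axis wherever both paths are in a large central set, and allow the paths to exchange the pieces between cuts. Given the pieces, their assignment to the two paths is a one-dimensional Ising model with no external field and with couplings that are bounded whatever the data. The Poisson equation for this model yields the flow. Long pieces are rare enough to offset the factor $4^{|J|}$.

\subsection{Proof of Theorem \ref{thm.flow}}
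\label{sec.proveFlow}
We follow the three stages in the proof of Theorem 1 of \citet{She2024}: the Dirichlet form, the inner product, and their combination through \eqref{eqn.varRep}. We may suppose that every $R_J$ is finite.

\textbf{Stage 1}: Fix $f\in L^2(\pi)$ and let $\widetilde f:=f(X)-\E[f(X)|\xi]$. By \eqref{eqn.BgivenXi}, the current and new paths are independent and identically distributed given $\xi$. Hence
\begin{equation}
\label{eqn.stage1}
\cE(f)=\E[f(X)^2]-\E\left[\E[f(X)|\xi]^2\right]=\E[\widetilde f^{\,2}].
\end{equation}

\textbf{Stage 2}: Let $\cF_t:=\sigma(X,B,\xi_{1:t})$. Given $\cF_{t-1}$, the random measure
\[
\lhat_t:=\frac1{N-1}\sum_{i\ne B_t}\frac{\delta_{\xi_t^i}}{\Phi_t(\xi_t^i)}
\]
is an average of $N-1$ independent unbiased estimators of the measure $\md z$. Products of such measures also underlie the backward smoother of \citet{DDS2010}. Define
\[
F_J:=\int j_J(X,z)\prod_{t\in J}\lhat_t(\md z_t)\qquad\mbox{and}\qquad F:=\sum_JF_J.
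\]
Each $F_J$ is integrable, and conditioning it on $\cF_t$ replaces $\lhat_u(\md z_u)$ by $\md z_u$ for all $u>t$. So \eqref{eqn.div} gives $\E[F|\cF_0]=h(X)-\E[h(X)]$.

By \eqref{eqn.BgivenXi}, $\E[F_J|\xi]$ is proportional to
\[
\sum_{k,k'}\frac{\pi(\xi^k)\,j_J(\xi^k,\xi_J^{k'})}{\prod_{t\notin J}\Phi_t(\xi_t^{k_t})\prod_{t\in J}\Phi_t(\xi_t^{k_t})\Phi_t(\xi_t^{k'_t})},
\]
where the sum is over pairs of index paths that differ at exactly the times in $J$. Exchanging $k$ and $k'$ preserves the denominator and, by \eqref{eqn.anti}, reverses the sign of the numerator. Hence $\E[F|\xi]=0$. We shall see in Stage 3 that $\E[F^2]<\infty$, so these two conditional expectations give
\begin{equation}
\label{eqn.stage2}
\Cov_\pi[h,f]=\E[Ff(X)]=\E[F\widetilde f\,].
\end{equation}

\textbf{Stage 3}: We bound $\E[F^2]$ and then complete the square. Let $\Delta_{t,J}:=\E[F_J|\cF_t]-\E[F_J|\cF_{t-1}]$, which vanishes unless $t\in J$. For $t\in J=a{:}b$ and a function $\psi$ on $\cX^J$, define
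\[
\cI_t\psi(z_t):=\int\psi(z)\prod_{u=a}^{t-1}\lhat_u(\md z_u)\prod_{u=t+1}^b\md z_u.
\]
Given $\cF_{t-1}$, $\Delta_{t,J}$ is the error in an importance sampling estimate of the integral of $\cI_tj_J$, where $j_J=j_J(X,\cdot)$. Therefore, using the Cauchy--Schwarz inequality for the second step,
\[
\E[\Delta_{t,J}^2|\cF_{t-1}]\le\frac1{N-1}\int\frac{(\cI_tj_J)^2}{\Phi_t}\,\md z_t\le\frac1{N-1}\int\frac{\cI_tq_J}{\Phi_t}\;\cI_t\!\left(\frac{j_J^2}{q_J}\right)\md z_t.
\]
Since $\sum_iG_u(\xi_u^i)\le N\Gbar_u\le2(N-1)\Gbar_u$,
\[
\int\Phi_u(z)\frac{G_u(z)}{\Gbar_u}m_{u+1}(z,z')\,\lhat_u(\md z)=\frac{\sum_{i\ne B_u}G_u(\xi_u^i)m_{u+1}(\xi_u^i,z')}{(N-1)\Gbar_u}\le2\Phi_{u+1}(z').
\]
Apply this for $u=a,\dots,t-1$. The integrals over $z_{t+1},\dots,z_b$ contribute a factor of at most $1$, so $\cI_tq_J\le2^{t-a}\Phi_t$. The function $j_J^2/q_J$ is $\cF_{a-1}$-measurable, so unbiasedness gives
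\[
\E[\Delta_{t,J}^2]\le\frac{2^{t-a}}{N-1}R_J.
\]
Now $\sum_{J\ni t}2^{-|J|}\le\sum_{l\ge1}l2^{-l}=2$ and $\sum_{t\in J}2^{t-a}\le2^{|J|}$. By the orthogonality of martingale differences and the Cauchy--Schwarz inequality,
\[
\E[F^2]-\Var_\pi[h]=\sum_t\E\bigg[\Big(\sum_{J\ni t}\Delta_{t,J}\Big)^2\bigg]\le2\sum_J2^{|J|}\sum_{t\in J}\E[\Delta_{t,J}^2]\le\frac2{N-1}\sum_J4^{|J|}R_J.
\]
Finally, by \eqref{eqn.stage1} and \eqref{eqn.stage2},
\[
4\,\Cov_\pi[h,f]-2\cE(f)=\E[4F\widetilde f-2\widetilde f^{\,2}]\le2\E[F^2].
\]
So \eqref{eqn.varRep} gives $\Exc(h)\le2\{\E[F^2]-\Var_\pi[h]\}$. $\square$

\subsection{Data generated by the model}
For a sum over all times we need moments of the $\cR_r$. When the model is correct, a draw from the posterior has the prior as its marginal distribution, and this leads to a sharp answer. Write $\gbar(y):=\sup_xg(x,y)$, which we take to be measurable.

\begin{assumption}
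\label{ass.model}
The data are generated by the model. The $g(x,\cdot)$ are densities with respect to a probability measure $\varrho$ and, for some $p>0$,
\[
\sup_x\;e^{-\beta V(x)}\int g(x,y)\,\gbar(y)^p\,\varrho(\md y)<\infty.
\]
\end{assumption}

The choice of $\varrho$ affects neither $\pi$ nor $\Pk$, so it can be made to suit this condition.

\begin{theorem}
\label{thm.model}
Suppose that Assumptions \ref{ass.drift} and \ref{ass.model} hold, and let $\eta\in(0,1)$ and $0<s<p/(1+p)$. For each $T$, \eqref{eqn.form} holds with functions $\cR_1,\dots,\cR_T$ of $Y_{1:T}$ that satisfy
\[
\sup_{T\ge1}\;\max_{r\le T}\;\Ebar[\cR_r^s]<\infty.
\]
\end{theorem}

Taking $s=1/(1+\eta)$ and using $(\sum_r\cR_r)^s\le\sum_r\cR_r^s$ with Markov's inequality gives:

\begin{corollary}
\label{cor.additive}
Suppose that Assumption \ref{ass.drift} holds, and that Assumption \ref{ass.model} holds for every $p$. For each $\eta\in(0,1)$, the supremum of $N^{1-\eta}\Exc(h)/T^{1+\eta}$, over $N\ge2$ and over all $h$ with sensitivities at most $1$, is bounded in probability as $T\to\infty$.
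\end{corollary}

The model of Section \ref{sec.StP} meets these conditions, with $V(x)=|x|/2$, $\beta=1$ and $\varrho(y)=1/\{y(y+1)\}$, since then $\gbar(y)\le y(y+1)$. By \eqref{eqn.StP}, therefore, $T^{1+\eta}$ cannot be replaced by $T$, and Theorem \ref{thm.model} fails for $s=1$ even when every $p$ is allowed.

\subsection{Log-concave models}
The endpoint $s=1$ is attained if the likelihood is log-concave and no observation can be too informative about the state.

\begin{theorem}
\label{thm.logconcave}
Let the hidden chain be the stationary autoregression $X_t=\alpha X_{t-1}+\sigma\varepsilon_t$ on $\mathbb R$, with $|\alpha|<1$, $\sigma>0$ and $\varepsilon_t\sim\mathsf N(0,1)$, and let the data be generated by the model. Suppose that $g(\cdot,y)$ is log-concave for each $y$ and that, for some $\delta_0>0$,
\begin{equation}
\label{eqn.chisq}
\sup_{|x-x'|\le\delta_0}\int\frac{g(x,y)^2}{g(x',y)}\,\varrho(\md y)<\infty,
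\end{equation}
where $\varrho$ is the dominating measure for $g$. There is a constant $C$ such that, for all $T\ge2$ and $N\ge2$, there are functions $\cR_r\ge0$ of $Y_{1:T}$ with $\Ebar[\cR_r]\le C$ and
\[
\Exc(h)\le\frac{\sqrt{\log N}}N\sum_{r=1}^Tc_r^2\,\cR_r
\]
for every $h$ that satisfies $|h(x)-h(x')|\le\sum_rc_r|x_r-x_r'|$.
\end{theorem}

\subsection{Comparison with earlier bounds}
On non-compact spaces, the earlier guarantee rests on the minorisation in Theorem 1 of \citet{LDM2015}. Its constant is a product, over all times, of factors that are at most $(N-1)/N$. For fixed $N$ the resulting bound on $\Exc(h)$ is exponential in $T$, and those authors control it by letting $N$ grow as a power of $T$. For fixed $N$, Corollary \ref{cor.ergodic} replaces the exponential by a constant for local functions, and Corollary \ref{cor.additive} replaces it by $T^{1+\eta}$ for sums.

Under strong mixing, \citet{KLSV2023} show that for all large enough $N$ the non-trivial spectrum of $\Pk$ lies in $[0,CN^{-1/2}\log^2N]$, whatever $T$, and that the mixing time is $O(\log T)$. These conclusions cover every $h\in L^2(\pi)$ and every starting path, which ours do not. Section \ref{sec.gap} shows that no such bound on the spectrum holds under Assumption \ref{ass.drift}.

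\section{Choosing the number of particles}

The integrated autocorrelation time of $h$ is $1+\Exc(h)/\Var_\pi[h]$. By \eqref{eqn.form} it is at most $2$ as soon as
\[
N^{1-\eta}\ge\frac{\sum_rc_r^2\,\cR_r}{\Var_\pi[h]}.
\]
Our constants are far too crude for this to serve as a numerical rule; for automatic calibration of $N$ see \citet{LaiVih2026}. The bound does say how $N$ should scale. Suppose that $h$ is non-degenerate, in that $\Var_\pi[h]$ is at least a fixed multiple of $\sum_rc_r^2$. Then, with probability as close to $1$ as we wish:
\begin{itemize}
\item for a function of a few states, under Corollary \ref{cor.ergodic}, a fixed $N$ suffices and an effective sample costs $O(T)$;
\item for a sum over all times with equal sensitivities, under Corollary \ref{cor.additive}, $N=O(T^\gamma)$ suffices for any $\gamma>0$ and an effective sample costs $O(T^{1+\gamma})$;
\item under Theorem \ref{thm.logconcave}, a fixed $N$ suffices for any given Lipschitz function.
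\end{itemize}
By contrast, keeping the spectral gap away from zero in Section \ref{sec.gap} needs $N\ge T^{1/2-o(1)}$. A choice of $N$ driven by the worst-mixing state can therefore be much larger than is needed for the expectations of interest.

\section{Illustrations}
\label{sec.illus}

\subsection{Nonlinear autoregressions}
On $\mathbb R^d$, let $X_t=b_t(X_{t-1})+\varepsilon_t$, where $X_1$ and the identically distributed innovations are non-degenerate Gaussian. Suppose that $\|b_t(x)\|\le\alpha\|x\|+b_0$ for some norm, some $\alpha\in(0,1)$ and some $b_0<\infty$. For any $\beta\in(0,1-\alpha^2)$ there is a constant $C$ such that
\[
\|b_t(x)+\varepsilon\|^2\le(1-\beta)\|x\|^2+C(1+\|\varepsilon\|^2).
\]
So Assumption \ref{ass.drift} holds with $V(x)=\gamma\|x\|^2$ for small $\gamma>0$, and we may take $U(x)=e^{k\|x\|}$ for any $k>0$.

Let $Y_t\in\mathbb R$ be $f(X_t)$ plus Gaussian noise, with $|f(x)|\le Ce^{C\|x\|}$. Then $Z_t\le C(1+Y_t^2)$, so Corollary \ref{cor.ergodic} applies to all stationary ergodic data with finite variance. With $\varrho$ the Cauchy distribution, $\gbar(y)\le C(1+y^2)$, so for data from the model Assumption \ref{ass.model} holds for every $p$. This covers stable linear Gaussian models and the benchmark model of \citet{GSS1993}, whose posterior is multimodal because $f(x)=x^2/20$. Assumption \ref{ass.model} also holds for every $p$ for Poisson counts with mean $e^{X_t}$, on taking $\varrho(y)\propto(1+y)^{-2}$.

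\subsection{Stochastic volatility}
Let $X_t$ be the autoregression of Theorem \ref{thm.logconcave} and let $Y_t|X_t\sim\mathsf N(0,e^{X_t})$. Here $Z_t\le C(1+Y_t^2+|\log|Y_t||)$, so Corollary \ref{cor.ergodic} applies to stationary ergodic returns for which this has a finite mean. Replacing $Y_t$ by $\log Y_t^2$ leaves $\pi$ and $\Pk$ unchanged and makes the noise additive, with a bounded density and all moments. So, as above, Assumption \ref{ass.model} holds for every $p$, and Corollary \ref{cor.additive} covers the sufficient statistics $\sum_tx_t^2$ and $\sum_tx_tx_{t+1}$.

The log-likelihood $-x/2-y^2e^{-x}/2$ is concave. The integral in \eqref{eqn.chisq} equals $u/\sqrt{2u-1}$ when $u:=e^{x'-x}>1/2$, so Theorem \ref{thm.logconcave} applies with $\delta_0=1/2$. It applies also to linear observations with Gaussian noise and to logistic binary observations.

\section{Discussion}
We have shown that, in terms of asymptotic variance, PGBS with a fixed number of particles remains stable over long time horizons without strong mixing. Extreme observations destroy the spectral gap, but their effect is local. The approach of \citet{She2024} captures this because it charges each part of the path space only for the flow that passes through it.

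The results have limits. They describe the chain at stationarity and do not bound the burn-in. They assume that particles are proposed from the transition density and resampled multinomially, and that the transition densities and likelihoods are positive and bounded. The static parameters are held fixed. Condition \eqref{eqn.sens} allows non-additive functions, such as Lipschitz functions of the sufficient statistics, which may help in analysing a sampler that also updates the parameters. We do not know whether $\eta=0$ is possible in Theorem \ref{thm.main}.

\appendix

\section{A Poisson equation for single-site updates}

Both of our flows come from the following form of the contraction argument of \citet{Dob1970}. Let $\mathcal S$ be $\mathbb R$ or $\{-1,1\}$. Let $\mu$ be a distribution on $\mathcal S^n$ with full conditionals $\mu_i(\cdot|x)$, all with finite first moments. Write $E_if$ for the average of $f$ over coordinate $i$ under $\mu_i(\cdot|x)$, $\Lip_if$ for the Lipschitz constant of $f$ in that coordinate, and $Q:=n^{-1}\sum_iE_i$.

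\begin{lemma}
\label{lem.Poisson}
Suppose that the $1$-Wasserstein distance between $\mu_i(\cdot|x)$ and $\mu_i(\cdot|x')$ is at most $\sum_r\Omega_{ir}|x_r-x_r'|$, where $\Omega_{ir}\ge0$ vanishes unless $|i-r|=1$, and $\sum_r\Omega_{ir}\le\rho<1$ for each $i$. If $H$ is Lipschitz with mean zero under $\mu$, then $\phi:=n^{-1}\sum_{k\ge0}Q^kH$ converges, and
\[
\sum_{i=1}^n(\phi-E_i\phi)=H,\qquad\Lip_i\phi\le\frac1{1-\rho}\sum_{r=1}^n\rho^{|i-r|}\,\Lip_rH.
\]
\end{lemma}
\begin{proof}
We have $\Lip_i(E_if)=0$ and $\Lip_r(E_if)\le\Lip_rf+\Omega_{ir}\Lip_if$ for $r\ne i$. So the row vector of Lipschitz constants satisfies
\[
\Lip(Qf)\le\Lip(f)\left\{(1-n^{-1})\mathrm{Id}+n^{-1}\Omega\right\}.
\]
The row sums of the matrix in braces are below $1$, so $\Lip(Q^kH)$ decays geometrically. Since $Q^kH$ has mean zero, $|Q^kH(x)|$ is at most a geometrically decaying multiple of $1+\sum_i|x_i|$. The series therefore converges, and $n(\phi-Q\phi)=H$ by dominated convergence. Summing the matrix series gives $\Lip(\phi)\le\Lip(H)\sum_{k\ge0}\Omega^k$. The $(r,i)$ entry of $\Omega^k$ is at most $\rho^k$, and is zero for $k<|i-r|$.
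\end{proof}

\section{A flow from two independent paths}
\label{app.flow}

Assumption \ref{ass.drift} holds throughout this appendix. Exchanging parts of two independent copies of a Markov field is a device from statistical mechanics \citep[e.g.,][]{vdB1993,Shf2005}. Simultaneous visits of two copies to a central set were used to prove filter stability by \citet{DFMP2009}.

\subsection{Construction}
Fix $M\ge M_0$ and let $K:=\{V\le M\}$. Choose $\epsilon\in(0,1/2]$ such that $\epsilon\le m_t\le1/\epsilon$ on $K\times K$ for all $t$, and set $\rho:=\tanh\{4\log(1/\epsilon)\}\in(1/2,1)$. Define
\[
L_t(x):=V(x)+\log\{\Gbar_t/G_t(x)\}\ge0.
\]
For a pair of paths $(x,x')$, call time $t$ \emph{good} if $L_t(x_t)\vee L_t(x_t')\le M$, and \emph{bad} otherwise. Place a \emph{cut} between $t$ and $t+1$ whenever both are good. The cuts split $1{:}T$ into consecutive \emph{segments} $J_1,\dots,J_n$. Let $d(r,J)$ be the number of cuts inside the smallest interval that contains $r$ and $J$.

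For $\sigma\in\{-1,1\}^n$, let $x^\sigma$ agree with $x$ on $J_i$ if $\sigma_i=1$, and with $x'$ on $J_i$ if $\sigma_i=-1$. Every pair $(x^\sigma,x^{-\sigma})$ has the same segments. In the product $\pi(x^\sigma)\pi(x^{-\sigma})$, only the transitions across cuts depend on $\sigma$. Normalising this product over $\sigma$ therefore gives
\[
\mu(\sigma)\propto\exp\left(\sum_{i=1}^{n-1}\gamma_i\sigma_i\sigma_{i+1}\right),\qquad e^{2\gamma_i}=\frac{m_{t+1}(x_t,x_{t+1})\,m_{t+1}(x_t',x_{t+1}')}{m_{t+1}(x_t,x_{t+1}')\,m_{t+1}(x_t',x_{t+1})},\quad t=\max J_i.
\]
The four states in this ratio lie in $K$, so $|\gamma_i|\le2\log(1/\epsilon)$.

With $\gamma_0=\gamma_n=0$, the conditional mean of $\sigma_i$ is $\tanh(\gamma_{i-1}\sigma_{i-1}+\gamma_i\sigma_{i+1})$. An odd function on $\{-1,1\}^2$ is linear, so this equals $u\sigma_{i-1}+u'\sigma_{i+1}$, where $|u|+|u'|=\tanh(|\gamma_{i-1}|+|\gamma_i|)\le\rho$. On $\{-1,1\}$ the Wasserstein distance is the absolute difference between the means. Hence Lemma \ref{lem.Poisson} applies to $\mu$.

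Let $h$ satisfy \eqref{eqn.sens} and put $H(\sigma):=h(x^\sigma)-h(x^{-\sigma})$. This is odd, so it has mean zero. Changing the coordinates in $J_i$ one at a time shows that $\Lip_iH\le\sum_{r\in J_i}c_r\,\cU_r(x,x')$. With $\phi$ from Lemma \ref{lem.Poisson}, define
\[
A_{J_i}(x,x'):=(\phi-E_i\phi)(1,\dots,1),
\]
and set $A_J(x,x'):=0$ if $J$ is not a segment. Then
\begin{align}
\label{eqn.Asum}
\sum_JA_J(x,x')&=h(x)-h(x'),\\
\label{eqn.Abound}
|A_J(x,x')|&\le\frac2{1-\rho}\,1(J\mbox{ is a segment})\sum_r\rho^{d(r,J)}c_r\,\cU_r(x,x').
\end{align}

Starting the construction from $(x^\tau,x^{-\tau})$ simply multiplies the arguments of $\mu$, $H$ and $\phi$ coordinatewise by $\tau$. So $A_{J_i}(x^\tau,x^{-\tau})=(\phi-E_i\phi)(\tau)$. Also, $\mu(\tau)(\phi-E_i\phi)(\tau)$ changes sign when $\tau_i$ is flipped, because $E_i(\phi-E_i\phi)=0$. It follows that $\pi(x)\pi(x')A_J(x,x')$ changes sign when $x_J$ and $x'_J$ are exchanged. Together with \eqref{eqn.Asum}, this shows that
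\begin{equation}
\label{eqn.replicaFlow}
j_J(x,z):=\int\pi(x'^{J,z})\,A_J(x,x'^{J,z})\,\md x'_{-J}
\end{equation}
satisfies \eqref{eqn.anti} and \eqref{eqn.div}. The integrals converge absolutely by \eqref{eqn.Abound}, Assumption \ref{ass.drift} and the boundedness of the $G_t$.

\subsection{A bound that does not involve the particles}
Let $X'\sim\pi$ be independent of $(X,B,\xi)$; segments and cuts now refer to $(X,X')$. For $J=a{:}b$ we use the following quantities.
\begin{itemize}
\item $\mathcal K_J$ is the set of paths with $x_{a-1},x_a\in K$ if $a>1$, and with $x_b,x_{b+1}\in K$ if $b<T$. If $J$ is a segment then $X,X'\in\mathcal K_J$.
\item $\varphi_t$ is the probability that $X_t\in K$ under the posterior for horizon $t$, and $\varphi_0:=1$.
\item $p_J:=\int1_K(z_a)1_K(z_b)\prod_{t=a}^bG_t(z_t)\prod_{t=a+1}^bm_t(z_{t-1},z_t)\,\md z$, except that the first indicator is replaced by $m_1(z_1)$ if $a=1$, and the second by $1$ if $b=T$.
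\item $\Lambda_J:=\pi(\mathcal K_J)/(\varphi_{a-1}\,p_J)$.
\end{itemize}
Write $\ell=\ell(r,J)$. For fixed $J$ we have $\sum_r\ell^{-2}\le3$, and for fixed $r$ at most $3l$ intervals $J$ have $\ell=l$. For a constant $\Gamma\ge1$, define
\[
\Theta_{r,J}:=\Gamma^{|J|}\,1(J\mbox{ is a segment})\times\rho^{2d(r,J)-\ell}\times\cU_r(X,X')^2.
\]

\begin{prop}
\label{prop.free}
Let $\eta\in(0,1)$ and $v_0:=2+2/\eta$. There is a constant $C$, depending only on $M$ and $\epsilon$, such that \eqref{eqn.form} holds with
\begin{equation}
\label{eqn.Rr}
\cR_r=C\sum_J\ell^2\rho^\ell\,(4/\Gamma)^{|J|}\,\Gbar_J\,\Lambda_J\left\{1+\E[\Theta_{r,J}^{v_0}]^{1/2}\right\}.
\end{equation}
\end{prop}
\begin{proof}
We apply Theorem \ref{thm.flow} to the flow \eqref{eqn.replicaFlow}. Jensen's inequality, for the average over $X'_{-J}$, gives
\[
R_J\le\E\left[A_J(X,X')^2\,\frac{\pi_J(X'_J|X')}{q_J(X'_J)}\right].
\]
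Let $W:=\sum_iW_{a-1}^i1_K(\xi_{a-1}^i)$, with $W:=1$ if $a=1$, and suppose that $J$ is a segment. The normalising constant of $\pi_J(\cdot|X')$ is then at least $\epsilon^2p_J$. If $a>1$ then $\Phi_a(X'_a)\ge\epsilon W$, while $\Phi_1=m_1$. Hence
\[
\frac{\pi_J(X'_J|X')}{q_J(X'_J)}\le\frac{m_a(X'_{a-1},X'_a)}{\Phi_a(X'_a)}\times\frac{\Gbar_J\,m_{b+1}(X'_b,X'_{b+1})}{\epsilon^2p_J}\le\frac{\Gbar_J}{\epsilon^5\,W\,p_J}.
\]
By \eqref{eqn.Abound} and the Cauchy--Schwarz inequality with weights $\ell^{-2}$,
\begin{equation}
\label{eqn.RJmid}
R_J\le\frac{12}{\epsilon^5(1-\rho)^2}\,\frac{\Gbar_J}{\Gamma^{|J|}p_J}\sum_rc_r^2\,\ell^2\rho^\ell\,\E\left[\frac{\Theta_{r,J}}W\right],
\end{equation}
where $0/0=0$.

We have two controls on $W$. First, if $J$ is a segment and $a>1$ then time $a-1$ is good, so the reference particle alone ensures that $W\ge e^{-M}/N$. Secondly,
\begin{equation}
\label{eqn.invW}
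\E\left[\frac{1(X\in\mathcal K_J)}W\right]\le\frac{\pi(\mathcal K_J)}{\epsilon^2\varphi_{a-1}}.
\end{equation}
Both are trivial for $a=1$. To prove \eqref{eqn.invW} for $a>1$, let $\E_{a-1}$ denote expectation over $(X_{1:a-1},B_{1:a-1},\xi_{1:a-1})$ when the horizon is $a-1$. The joint law of these variables and $X_{a:T}$ for horizon $T$ is obtained by multiplying that law by $m_a(X_{a-1},x_a)$ and by a function of $x_{a:T}$ alone. The event $\{X\in\mathcal K_J\}$ requires $X_{a-1}\in K$, together with a condition on $X_{a:T}$ that includes $X_a\in K$. For $x_a\in K$, \eqref{eqn.lastIndex} for horizon $a-1$ gives
\[
\E_{a-1}\left[\frac{1_K(X_{a-1})\,m_a(X_{a-1},x_a)}W\right]\le\frac1\epsilon\le\frac{\E_{a-1}[1_K(X_{a-1})\,m_a(X_{a-1},x_a)]}{\epsilon^2\varphi_{a-1}}.
\]
Integrating over $x_{a:T}$ proves \eqref{eqn.invW}.

Write $\Theta=\Theta_{r,J}$. If $\Theta>N^\eta$ then $1/W\le e^MN\le e^M\Theta^{1/\eta}$. So in every case
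\[
\frac\Theta W\le N^\eta\,\frac{1(X\in\mathcal K_J)}W+e^M\,\Theta^{1+1/\eta}\,1(X\in\mathcal K_J,~X'\in\mathcal K_J).
\]
The last event has probability $\pi(\mathcal K_J)^2$. By \eqref{eqn.invW}, the Cauchy--Schwarz inequality and $\varphi_{a-1}\le1$,
\[
\E\left[\frac\Theta W\right]\le N^\eta\,\frac{\pi(\mathcal K_J)}{\varphi_{a-1}}\left\{\epsilon^{-2}+e^M\E[\Theta^{v_0}]^{1/2}\right\}.
\]
Substitute this into \eqref{eqn.RJmid} and use $1/(N-1)\le2/N$ in Theorem \ref{thm.flow}.
\end{proof}

\subsection{Moments of $\Theta_{r,J}$}
In the next lemma, $\E^*$ stands for either $\E$ or $\Ebar$, and $\Pb^*$ for the corresponding probability.

\begin{lemma}
\label{lem.moments}
Let $\theta>0$, $\kappa_0\ge1$ and $v\ge1$, and let $M\ge M_0$ satisfy
\begin{equation}
\label{eqn.chooseM}
\kappa_0\,(2\Gamma)^{3v}e^{-\theta M/8}\le1.
\end{equation}
Suppose that, for some $r$, $D\ge0$ and $\delta\in[0,1]$, every interval $I$ satisfies
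\begin{equation}
\label{eqn.expMoment}
\E^*\exp\Big\{\theta\sum_{t\in I}L_t(X_t)\Big\}\le\kappa_0^{|I|}\,e^{D+\delta\ell(r,I)}.
\end{equation}
Then $\E^*[\Theta_{r,J}^v]\le Ce^{D+\delta\ell(r,J)}$ for all $J$, where $C$ depends only on $\theta$, $\kappa_0$, $v$, $M$, $\epsilon$, $U$ and $V$.
\end{lemma}
\begin{proof}
By H\"older's inequality it suffices to bound the $(3v)$th moment of each of the three factors in $\Theta_{r,J}$ by $Ce^{D+\delta\ell}$. Let $\nu(I)$ be the number of bad times in $I$. If $\nu(I)\ge u$ then $\sum_{t\in I}L_t\ge Mu/2$ along at least one of the two paths. Since \eqref{eqn.expMoment} holds equally for $X'$,
\begin{equation}
\label{eqn.badTimes}
\Pb^*\{\nu(I)\ge u\}\le2\kappa_0^{|I|}\,e^{D+\delta\ell(r,I)}\,e^{-\theta Mu/2}.
\end{equation}
A bad time prevents at most two cuts, so $I$ contains at least $|I|-1-2\nu(I)$ cuts.

For the first factor, a segment contains no cuts, so it has $\nu(J)\ge(|J|-1)/2$. By \eqref{eqn.badTimes} and \eqref{eqn.chooseM},
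\[
\Gamma^{3v|J|}\,\Pb^*(J\mbox{ is a segment})\le2e^{\theta M/4}\,e^{D+\delta\ell}.
\]

For the second, let $I$ be the smallest interval containing $r$ and $J$, so that $|I|=\ell(r,I)=\ell$. If $\nu(I)<\ell/4$ then $2d(r,J)-\ell\ge-2$. In any case $\rho^{2d(r,J)-\ell}\le2^\ell$, because $\rho>1/2$. Hence
\[
\E^*\left[\rho^{3v\{2d(r,J)-\ell\}}\right]\le\rho^{-6v}+2^{3v\ell}\,\Pb^*\{\nu(I)\ge\ell/4\}\le\rho^{-6v}+2e^{D+\delta\ell}.
\]

For the third, $U^{6v}\le Ce^{\theta V}\le Ce^{\theta L_t}$. Applying \eqref{eqn.expMoment} to the single times $t$ with $|t-r|\le1$ gives $\E^*[\cU_r(X,X')^{6v}]\le Ce^D$.
\end{proof}

\section{Proofs of Theorem \ref{thm.main} and Corollary \ref{cor.ergodic}}

Let $\epsilon_0\in(0,1]$ be a lower bound for all of the $m_t$ on $K_0\times K_0$, and set $\kappa_1:=\kappa e^\zeta/\epsilon_0$. For now $\delta\in(0,1]$ is arbitrary. By the definition \eqref{eqn.defD} of $D_r$, every interval $I$ satisfies
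\begin{equation}
\label{eqn.useD}
\prod_{t\in I}\frac{\Gbar_t}{\int_{K_0}G_t(x)\,\md x}\le e^{\zeta|I|+D_r+\delta\ell(r,I)}.
\end{equation}

\subsection{Exponential moments under the posterior}

\begin{lemma}
\label{lem.excursion}
There is a constant $\kappa_0\ge1$, not depending on $\delta$, $T$ or the $G_t$, such that for all $r$ and $I$,
\[
\E\exp\Big\{\beta\sum_{t\in I}L_t(X_t)\Big\}\le\kappa_0^{|I|}\,e^{D_r+\delta\ell(r,I)}\;\Pb(X_t\in K_0\mbox{ for all }t\in I).
\]
The same inequality, with the same $D_r$, holds under the posterior for any shorter horizon that contains $I$.
\end{lemma}
\begin{proof}
Choose $M_1\ge M_0$ with $\kappa_1e^{1-\beta M_1}\le1/2$. Let $K_1:=\{V\le M_1\}$, and let $\epsilon_1\in(0,1]$ be a lower bound for the $m_t$ on $K_1\times K_1$. Given a path $x$, extend $I$ to the smallest interval $J=a{:}b\supseteq I$ with $x_{a-1},x_{b+1}\in K_1$. Then $V(x_t)>M_1$ for $t\in J\setminus I$. Since $\beta\le1$,
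\begin{equation}
\label{eqn.extend}
\exp\Big\{\beta\sum_{t\in I}L_t(x_t)\Big\}\le\sum_{J=a:b\,\supseteq I}e^{-\beta M_1|J\setminus I|}\,1(x_{a-1},x_{b+1}\in K_1)\prod_{t\in J}\frac{e^{\beta V(x_t)}\,\Gbar_t}{G_t(x_t)}.
\end{equation}
Fix $J$, condition on $X_{-J}$ with $X_{a-1},X_{b+1}\in K_1$, and let $\mathcal Z$ be the normalising constant of $\pi_J(\cdot|X)$. By \eqref{eqn.driftProduct} and $m_{b+1}\le\kappa$, the conditional expectation of the final product in \eqref{eqn.extend} is at most
\[
\kappa^{|J|+1}e^{M_1}\,\Gbar_J/\mathcal Z.
\]
The conditional probability that $X_t\in K_0$ for all $t\in J$ is at least
\[
\frac{\epsilon_1^2\,\epsilon_0^{|J|}}{\mathcal Z}\prod_{t\in J}\int_{K_0}G_t(x)\,\md x.
\]
By \eqref{eqn.useD} and $\ell(r,J)\le\ell(r,I)+|J\setminus I|$, the ratio of the first of these to the second is at most
\[
\kappa e^{M_1}\epsilon_1^{-2}\,\kappa_1^{|I|}\,e^{D_r+\delta\ell(r,I)}\,(e\kappa_1)^{|J\setminus I|}.
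\]
A path that lies in $K_0$ throughout $J$ does so throughout $I$, and $\sum_{J\supseteq I}2^{-|J\setminus I|}\le4$. Taking expectations in \eqref{eqn.extend} therefore proves the claim with $\kappa_0=4\kappa e^{M_1}\epsilon_1^{-2}\kappa_1$. For a shorter horizon the argument is identical and uses \eqref{eqn.useD} for fewer intervals.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}
Take $\theta=\beta$, $v=v_0$ and $\Gamma=4\kappa_1$, and choose $M\ge M_0$ to satisfy \eqref{eqn.chooseM}. This fixes $\epsilon$ and $\rho$ without reference to $\delta$, so we may now choose $\delta\in(0,1]$ with $\rho e^{3\delta}<1$.

We bound the factors in \eqref{eqn.Rr}. By Lemmas \ref{lem.excursion} and \ref{lem.moments},
\[
1+\E[\Theta_{r,J}^{v_0}]^{1/2}\le Ce^{D_r+\delta\ell}.
\]
Restricting the integral that defines $p_J$ to $K_0^J$ gives $p_J\ge\epsilon_0^{|J|}\prod_{t\in J}\int_{K_0}G_t(x)\,\md x$. So, by \eqref{eqn.useD},
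\[
(4/\Gamma)^{|J|}\,\Gbar_J/p_J\le e^{D_r+\delta\ell}.
\]
If $a>1$, apply Lemma \ref{lem.excursion} with horizon $a-1$ and $I=\{a-1\}$. Its left-hand side is at least $1$, $K_0\subseteq K$ and $\ell(r,I)\le\ell+1$, so
\[
1/\varphi_{a-1}\le e\kappa_0\,e^{D_r+\delta\ell}.
\]
This also holds for $a=1$. Since $\pi(\mathcal K_J)\le1$, the quantity in \eqref{eqn.Rr} is at most
\[
Ce^{3D_r}\sum_{l\ge1}3l^3(\rho e^{3\delta})^l,
\]
and the series converges. $\square$

\subsection{Proof of Corollary \ref{cor.ergodic}}
Take $\zeta=\Ebar[Z_1]$. Define $D_r^\infty\ge D_r$ as in \eqref{eqn.defD}, but with the supremum over all finite intervals of $\mathbb Z$. The sequence $(D_r^\infty)$ is stationary. The sum $\sum_{t\in I}(Z_t-\zeta)$ is the sum or difference of two partial sums that start at or next to $r$ and have at most $\ell(r,I)$ terms. By the ergodic theorem, applied in both directions of time, it is almost surely $o\{\ell(r,I)\}$ as $\ell(r,I)\to\infty$, uniformly in $I$. So only finitely many intervals give a positive term, and $D_r^\infty<\infty$ almost surely. Set $\cR_r=C\exp(3D_r^\infty)$. $\square$

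\section{Proof of Theorem \ref{thm.model}}

Under $\Ebar$, the pair $(X,Y)$ follows the hidden Markov model. By \eqref{eqn.driftProduct} and the remark after it, $\Ebar\exp\{\beta\sum_{t\in I}V(X_t)\}\le\kappa^{|I|+1/\beta}$. The observations are independent given $X$, so Assumption \ref{ass.model} provides a constant $\kappa_2\ge1$ with
\begin{equation}
\label{eqn.GbarMoment}
\Ebar[\Gbar_I^{\,p}]\le\kappa_2^{|I|}.
\end{equation}
Because $\varrho$ is a probability measure, $\Ebar\prod_{t\in I}G_t(X_t)^{-1}=1$. Let $\theta:=(\beta\wedge p)/3$. H\"older's and Jensen's inequalities combine these three facts to give \eqref{eqn.expMoment} for $\Ebar$, with $D=\delta=0$ and with a constant $\kappa_0$ that does not depend on $T$.

Next we show that, whatever $M$,
\begin{equation}
\label{eqn.LambdaMoment}
\Ebar[\Lambda_J]=\Ebar\left[\frac{1(X\in\mathcal K_J)}{\varphi_{a-1}\,p_J}\right]\le\frac1\epsilon.
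\end{equation}
Here $\varphi_{a-1}$ is a function of $Y_{1:a-1}$ and $p_J$ is a function of $Y_J$. Suppose that $a>1$ and condition on $(X_{1:a-1},Y_{1:a-1})$. On the event $\{X\in\mathcal K_J\}$, the sub-probability density of $Y_J$ with respect to $\varrho^{\otimes J}$ is at most $\epsilon^{-1}1_K(X_{a-1})\,p_J$. The conditional expectation of $1(X\in\mathcal K_J)/p_J$ is therefore at most $\epsilon^{-1}1_K(X_{a-1})$. Since $\varphi_{a-1}$ is the conditional probability that $X_{a-1}\in K$ given $Y_{1:a-1}$, \eqref{eqn.LambdaMoment} follows. If $a=1$ the sub-probability density is at most $p_J$, and the expectation is at most $1$.

Define $p'$ by $1/s=1+1/p+1/p'$. It is enough to treat $s$ close to $p/(1+p)$, so we may suppose that $p'\ge2$. Take $v=v_0p'/2$ and $\Gamma=4\kappa_2^{1/p}$, choose $M\ge M_0$ to satisfy \eqref{eqn.chooseM}, and define $\cR_r$ by \eqref{eqn.Rr}. By Jensen's inequality and Lemma \ref{lem.moments},
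\[
\Ebar\left[\E[\Theta_{r,J}^{v_0}]^{p'/2}\right]\le\Ebar[\Theta_{r,J}^v]\le C.
\]
Thus, under $\Ebar$, $\Lambda_J$ has a bounded first moment, $(4/\Gamma)^{|J|}\Gbar_J$ has a bounded $p$th moment by \eqref{eqn.GbarMoment}, and the term in braces in \eqref{eqn.Rr} has a bounded $p'$th moment. By H\"older's inequality their product has a bounded $s$th moment. Since $s<1$,
\[
\Ebar[\cR_r^s]\le C\sum_J(\ell^2\rho^\ell)^s\le C\sum_{l\ge1}3l\,(l^2\rho^l)^s<\infty,
\]
and none of the constants depends on $r$ or $T$. $\square$

\section{Proof of Theorem \ref{thm.logconcave}}

By rescaling we may take $\sigma=1$. We set $x_0=x_{T+1}=0$ and write $\pi_t$ for $\pi_{\{t\}}$. The constants $C$ and $c>0$ depend only on the model and may change from line to line.

\subsection{The flow}
The full conditionals are
\[
\pi_t(z|x)\propto G_t(z)\exp\left\{-\tfrac12u_tz^2+\alpha(x_{t-1}+x_{t+1})z\right\},
\]
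where $u_t=1+\alpha^2$ for $1<t<T$, and $u_1=u_T=1$. A density that is a log-concave function times $e^{-uz^2/2}$ has variance at most $1/u$ \citep{BraLie1976}. As the coefficient of $z$ increases, $\pi_t$ increases stochastically, and the derivative of its mean is its variance. The Wasserstein distance between stochastically ordered distributions is the difference between their means. Hence Lemma \ref{lem.Poisson} applies to $\pi$, with $\Omega_{t,t\pm1}=|\alpha|/u_t$ and $\rho=2|\alpha|/(1+\alpha^2)$.

Let $\phi$ be the solution for $H=h-\E[h(X)]$. Then $(\Lip_t\phi)^2\le C\sum_r\rho^{|t-r|}c_r^2$. The functions $j_{\{t\}}(x,z):=\pi_t(z|x)\{\phi(x)-\phi(x^{\{t\},z})\}$, with $j_J:=0$ for $|J|>1$, form a flow for $h$. By Theorem \ref{thm.flow},
\begin{equation}
\label{eqn.LCmid}
\Exc(h)\le\frac CN\sum_rc_r^2\sum_t\rho^{|t-r|}S_t,\qquad S_t:=\E\int\frac{\pi_t(z|X)^2\,(X_t-z)^2}{\Phi_t(z)}\,\md z.
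\end{equation}
It remains to show that $\Ebar[S_t]\le C\sqrt{\log N}$.

\subsection{The mean of $S_t$}
The particles $\xi_{1:t-1}$ are generated without reference to $X_t$. So, given these particles, $X_{-t}$ and the data, $X_t$ has density $\pi_t(\cdot|X)$. Exchanging the roles of $X_t$ and $z$,
\[
S_t=\E\left[\frac{\pi_t(X_t|X)}{\Phi_t(X_t)}\int\pi_t(z|X)(X_t-z)^2\,\md z\right].
\]
There are universal constants such that every log-concave density $f$ on $\mathbb R$, with mean $\overline z$ and standard deviation $s$, satisfies $f(z)\le Cs^{-1}e^{-c|z-\overline z|/s}$ \citep[see][]{KimSam2016}. Hence $f(z)^{1/2}\{(z-\overline z)^2+s^2\}\le Cs^{3/2}$. For $\pi_t$ we have $s\le1$, and so
\begin{equation}
\label{eqn.Sroot}
S_t\le C\,\E\left[\frac{\pi_t(X_t|X)^{1/2}}{\Phi_t(X_t)}\right].
\end{equation}

We now average over the data. Condition on $X_{1:t}$, $Y_{1:t-1}$ and $\xi_{1:t-1}$, with $X_{t-1}=x$ and $X_t=z$. This fixes $\Phi_t$, and $(Y_t,X_{t+1})$ still follows the model. Let $\psi(z'):=g(z',Y_t)\,m_{t+1}(z',X_{t+1})$. Let $A$ be the interval of points reached by moving from $z$ in the direction of $\alpha x$ (either direction if $z=\alpha x$) through a distance between $\delta_0/2$ and $\delta_0$. By the Cauchy--Schwarz inequality,
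\[
\pi_t(z|X)\le\frac{m_t(x,z)\psi(z)}{\int_Am_t(x,z')\psi(z')\,\md z'}\le\frac4{\delta_0^2}\int_A\frac{m_t(x,z)}{m_t(x,z')}\,\frac{\psi(z)}{\psi(z')}\,\md z'.
\]
Since $m_t(x,\cdot)$ is Gaussian with mean $\alpha x$, the first ratio is at most $Ce^{-c|z-\alpha x|}$ on $A$. The conditional mean of the second is at most $e^{\delta_0^2}$ times the supremum in \eqref{eqn.chisq}. So \eqref{eqn.Sroot} and Jensen's inequality give
\begin{equation}
\label{eqn.Sexp}
\Ebar[S_t]\le C\,\Ebar\left[\frac{e^{-c|X_t-\alpha X_{t-1}|}}{\Phi_t(X_t)}\right].
\end{equation}
For $t=1$ the right-hand side is $C\int e^{-c|z|}\md z$, as $X_1$ has density $\Phi_1$.

For $t>1$, apply \eqref{eqn.lastIndex} with horizon $t-1$: given $Y_{1:t-1}$ and $\xi_{1:t-1}$, the index $B_{t-1}$ has probabilities $W_{t-1}^i$. Under the same conditioning, therefore, $X_t$ has density $\Phi_t$, just as the free particles do. In particular, under $\Ebar$ every particle at every time has the stationary Gaussian distribution. Since $X_{t-1}$ is one of the $\xi_{t-1}^i$, \eqref{eqn.Sexp} gives
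\[
\Ebar[S_t]\le C\,\Ebar\int\max_ie^{-c|z-\alpha\xi_{t-1}^i|}\,\md z\le C\left(1+\Ebar\max_i|\xi_{t-1}^i|\right)\le C\sqrt{\log N}.
\]
The last step is the usual bound on the maximum of $N$ Gaussian variables, which needs no independence. The theorem follows from \eqref{eqn.LCmid}, with $\cR_r:=C(\log N)^{-1/2}\sum_t\rho^{|t-r|}S_t$. $\square$

\end{document}
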